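\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{hyp}{Hypothesis (LB)}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\LinH}{\mathrm{LinH}}
\newcommand{\LOG}{\mathrm{LOGSPACE}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Guarded Second-Order Logic, Hereditary Classes,\\ and the Converse of the Sparseness Theorem}
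\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantifiers over sets of edges add nothing to monadic second-order logic on graphs of bounded degeneracy. We prove the converse for every class of graphs closed under induced subgraphs, assuming that some language in the linear-time hierarchy needs constant-depth circuits of exponential size. No condition is placed on how fast the degeneracy grows. We then show that a lower bound from complexity theory cannot be avoided: we construct a subgraph-closed class of unbounded degeneracy over which the two logics coincide if $\LOG=\NP$.
\end{abstract}

\section*{Introduction}

There are two standard ways to use monadic second-order logic on graphs. In $\MSO$ proper, set variables range over sets of vertices. In guarded second-order logic ($\GSO$, also called $\MSO_2$) they may range over sets of edges as well. In general the second logic is stronger. It can say, for instance, that a graph has a perfect matching. By the Sparseness Theorem of Courcelle~\cite{Cou} the difference disappears over every \emph{sparse} class, that is, every class of bounded degeneracy. Blumensath~\cite{Blu} repaired a step in the proof, extended the theorem to all cardinalities, and asked whether $\GSO$ collapses to $\MSO$ over any class that is not sparse.

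Without a closure condition there are cheap examples. Diagonalisation yields an infinite class of finite cliques on which every $\GSO$-sentence is eventually constant. The question becomes substantial for \emph{hereditary} classes, those closed under induced subgraphs. In this setting the other two comparisons among $\FO$, $\MSO$, and $\GSO$ are understood. Elberfeld, Grohe, and Tantau~\cite{EGT} showed that $\FO$ and $\GSO$ coincide exactly on classes of bounded tree depth. By results of Gajarsk\'y and Hlin\v en\'y~\cite{GH} and of M\"ahlmann~\cite{Mae}, $\FO$ and $\MSO$ coincide exactly on classes of bounded shrub depth. For the remaining pair, classes with arbitrarily large complete bipartite subgraphs are easy to handle. Between these and the sparse classes lie the graphs without $4$-cycles, many nowhere dense classes, and much else. We know of no earlier result that decides the question for a hereditary class in this range.

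In the first part of the article we treat the whole range. We prove that, if $\GSO$ collapses to $\MSO$ over even one hereditary class that is not sparse, then every language in the linear-time hierarchy has constant-depth circuits of size $2^{o(\ell)}$ for infinitely many input lengths~$\ell$. Under the hypothesis that such circuits do not always exist we obtain the following characterisation (Theorem~\ref{thm:main}).
\begin{quote}
\emph{$\GSO$ collapses to $\MSO$ over a hereditary class of graphs if and only if the class is sparse.}
\end{quote}
The hypothesis holds, for example, if some exponentially hard one-way function is computable in logarithmic space. We do not prove the characterisation outright, and the second part explains why: it implies $\LOG\neq\NP$ (Theorem~\ref{thm:collapse}).

The closest work in spirit is the converse, due to Kreutzer and Tazari~\cite{KT}, of Courcelle's theorem on model checking. They encode hard instances in grid-like minors, at a polynomial cost in size. We cannot afford such a cost, because the degeneracy of a class may grow arbitrarily slowly. Our main tool is a single $\GSO$-formula that defines addition on a dense piece of any sufficiently dense linear hypergraph, while using only a small fraction of the hyperedges of that piece. The unused hyperedges then carry the input. In the second part we turn the same idea around. In suitable graphs $\MSO$ can define addition wherever the graph is dense, and it can then compute what it cannot quantify over.

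Section~\ref{sec:prelim} fixes notation and recalls known results. In Section~\ref{sec:hyper} we find linear hypergraphs in hereditary classes, and in Section~\ref{sec:forest} we define addition on them. The characterisation is proved in Section~\ref{sec:main}. Section~\ref{sec:collapse} is devoted to the conditional collapse.

\section{Sparse graphs and numberings}\label{sec:prelim}

Graphs are simple and undirected. They are finite unless we say otherwise. We write $N(X)$ for the set of vertices outside~$X$ with a neighbour in~$X$. A \emph{separation} is a pair $(U,U')$ of sets, its \emph{sides,} that cover all vertices and such that no edge joins $U\setminus U'$ to $U'\setminus U$. Its \emph{order} is $|U\cap U'|$. A set~$U$ is \emph{linked to}~$U'$ if there are $|U|$ disjoint paths, possibly of length~$0$, from $U$ to~$U'$. For Menger's theorem and tree decompositions see~\cite{Die}.

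\begin{defi}
A graph is \emph{$k$-sparse} if every finite set~$X$ of vertices spans at most $k|X|$ edges. A class~$\cC$ is \emph{sparse} if, for some~$k$, all its members are $k$-sparse. It is \emph{biclique-free} if, for some~$t$, no member has $K_{t,t}$ as a subgraph. We say that \emph{$\GSO$ collapses to $\MSO$ over~$\cC$} if every $\GSO$-sentence is equivalent over~$\cC$ to an $\MSO$-sentence.
\end{defi}

\begin{thm}[Courcelle~\cite{Cou}, Blumensath~\cite{Blu}]\label{thm:sparse}
For every~$k$, the class of all finite and infinite $k$-sparse graphs is defined by an $\MSO$-sentence, and $\GSO$ collapses to $\MSO$ over it. Moreover, there is an $\MSO$-formula that defines any given set of edges of a $k$-sparse graph from suitable sets of vertices.
\end{thm}

Hence, in an arbitrary graph, $\MSO$ can quantify over the sets of edges of a definable $k$-sparse subgraph, and it can use such sets as parameters.

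\begin{defi}
A \emph{numbering} of a finite set~$D$ is a bijection $D\to\{0,\dots,|D|-1\}$. A formula \emph{defines} the numbering if it defines the induced relation $x+y=z$ on~$D$.
\end{defi}

It is a first-order property of a ternary relation that it comes from a numbering. The \emph{linear-time hierarchy} $\LinH$ consists of the languages accepted by alternating Turing machines in linear time with a bounded number of alternations.

\begin{thm}[Wrathall~\cite{Wra}, More and Olive~\cite{MO}]\label{thm:linh}
A language belongs to $\LinH$ if and only if it is $\MSO$-definable over words equipped with addition of positions.
\end{thm}

The next lemma is a well-known form of a theorem of Nepomnja\v s\v ci\u\i~\cite{Nep}.

\begin{lem}\label{lem:log}
On numbered finite structures, every query computable in logarithmic space is $\MSO$-definable.
\end{lem}
\begin{proof}
These queries are definable in first-order logic with transitive closure~\cite{Imm}. By Theorem~\ref{thm:linh} we can define multiplication and binary expansions. So in a large structure with $m$~elements a set can code a list of $\lceil\sqrt m\rceil+1$ many $r$-tuples. One set quantifier thus takes us from paths of length at most~$j$ between $r$-tuples to paths of length at most $j\lceil\sqrt m\rceil$. After $2r$ such steps we have the transitive closure.
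\end{proof}

In particular, if $D$~has a definable numbering, then so has every set with a definable injection into some power~$D^r$.

Circuits are built from negations and from conjunctions and disjunctions of unbounded fan-in. Our hypothesis is the following lower bound.

\begin{hyp}
There is a language $L\in\LinH$ such that, for every~$h$, there is some $\varepsilon>0$ for which only finitely many of the sets $L\cap\{0,1\}^\ell$ have circuits of depth~$h$ and size at most~$2^{\varepsilon\ell}$.
\end{hyp}

\begin{rem}
Let $f$ be a length-preserving function computable in logarithmic space. The question whether a word has an $f$-preimage with a given prefix belongs to $\LinH$. Hence (LB) holds if inverting~$f$ in the worst case needs circuits of size $2^{\Omega(\ell)}$ for all large~$\ell$. See~\cite{Gol} for a candidate. Unlike the Exponential Time Hypothesis, (LB) measures inputs by their length in bits.
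\end{rem}

\section{Linear hypergraphs in hereditary classes}\label{sec:hyper}

A hereditary class lets us delete vertices but not edges. We therefore look for vertices that can play the role of edges and that can be marked.

\begin{defi}
A hypergraph~$\cH$ is \emph{$d$-uniform} if all hyperedges have $d$~vertices, and \emph{linear} if two hyperedges never share more than one vertex. Its \emph{Gaifman graph} joins two vertices if they lie in a common hyperedge. We write $\cH|_Y$ for the hypergraph on~$Y$ formed by the hyperedges contained in~$Y$. The graph $I_c(\cH)$ is obtained from the bipartite incidence graph of~$\cH$ by attaching $c$~new leaves to every hyperedge.
\end{defi}

\begin{thm}[Kwan, Letzter, Sudakov, Tran~\cite{KLST}, McCarty~\cite{McC}]\label{thm:c4}
For all $t$ and~$D$, every graph of sufficiently large average degree without a subgraph $K_{t,t}$ has an induced bipartite subgraph of average degree at least~$D$ without $4$-cycles.
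\end{thm}

The case $c=0$ of the next lemma is essentially contained in~\cite{McC}.

\begin{lem}\label{lem:hyper}
Let $\cC$ be hereditary, biclique-free, and not sparse. For all $c\geq0$, $d\geq2$, and $K\geq1$, there is a nonempty linear $d$-uniform hypergraph~$\cH$ of minimum degree at least~$K$ with $I_c(\cH)\in\cC$.
\end{lem}
\begin{proof}
It suffices to obtain more than $K$ times as many hyperedges as vertices, since we can then repeatedly delete vertices of small degree together with their hyperedges. We use induction on~$c$.

Let $c=0$. By Theorem~\ref{thm:c4}, $\cC$~contains bipartite graphs without $4$-cycles of arbitrarily large average degree~$D$. Passing to a densest induced subgraph we may assume that all degrees are at least $D/2$. Let $U$ and~$V$ be the two classes, with $|U|\geq|V|$. At least half of the vertices of~$U$ have degree at most~$2D$. Keep each vertex of~$V$ independently with probability $1/D$. For large~$D$, a vertex of degree between $D/2$ and $2D$ keeps exactly $d$~neighbours with probability at least some $p_d>0$ that depends only on~$d$. Take the vertices of~$U$ with exactly $d$~kept neighbours as hyperedges. We expect at least $p_d|U|/2$ hyperedges and at most $|U|/D$ vertices, which is enough if $D$ is large.

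For the step from $c$ to $c+1$, apply the induction hypothesis to $d+1$. A random partition into $d+1$ classes leaves a fixed fraction of the hyperedges with one vertex in each class. So we may assume that the hypergraph is $(d+1)$-partite, with minimum degree as large as we like. Let $V_0$ be a largest class. Keep each vertex outside~$V_0$ independently with probability $1/(4dK)$. The hyperedges through a vertex $v\in V_0$ are otherwise disjoint. Hence, with probability at least $1/2$, one of them has all its other vertices kept. In this case we select one such hyperedge~$e$, take $e\setminus\{v\}$ as a new hyperedge, and regard $v$ as its additional leaf. We expect at least $|V_0|/2$ hyperedges and at most $|V_0|/(4K)$ vertices.
\end{proof}

\section{Spanning forests and linkages}\label{sec:forest}

Throughout this section $\cH$ is a nonempty linear $d$-uniform hypergraph of minimum degree at least~$K$, where $d\geq2$ and $K$~is sufficiently large in terms of~$d$. \emph{None of the formulae we construct depends on $d$, $K$, or~$\cH$.}

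We first find a piece of~$\cH$ that is well connected and has a spanning forest of bounded degree. Extracting well-connected subgraphs by an extremal choice goes back to Mader (see~\cite[Theorem~1.4.3]{Die}) and to Koml\'os and Szemer\'edi~\cite{KS}. Our potential has an additional term that provides the forest.

\begin{lem}\label{lem:piece}
There is a nonempty set~$Y$ of vertices with the following properties, where $y:=|Y|$ and $G$ is the Gaifman graph of $\cH|_Y$.
\begin{enuma}
\item $\cH|_Y$ has minimum degree at least $K/(4d)$.
\item Every separation of~$G$ of order~$s$ has a side with at most $4s^2$ vertices.
\item $G$ has a rooted spanning forest~$F$ in which every vertex has at most $Kd$ children and every tree~$Z$ satisfies $y\leq(K|Z|)^2$. To every vertex~$w$ that is not a root we can assign a hyperedge $e_w\subseteq Y$ containing $w$ and its parent, in such a way that vertices with the same hyperedge have the same parent.
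\end{enuma}
\end{lem}
\begin{proof}
For every vertex~$v$ fix a set $O(v)$ of exactly $K$~hyperedges containing~$v$. For a set~$Y$, let $D_Y$ be the directed graph on~$Y$ with an arc $v\to w$ whenever $w\in e\subseteq Y$ for some $e\in O(v)$. Let $\rho(Y)$ be the least size of a set of \emph{roots} from which all of~$D_Y$ can be reached, and set
\[
 \beta(Y):=\bigl|\{(v,e): v\in Y,\ e\in O(v),\ e\not\subseteq Y\}\bigr|,
 \qquad \Phi(Y):=\beta(Y)+\rho(Y).
\]
If $V$ is the set of all vertices, a strong component of~$D_V$ without outgoing arcs has $\Phi=1$. So we can choose an inclusion-minimal nonempty set~$Y$ with
\[
 \Phi(Y)\leq K\sqrt{|Y|}.
\]
Singletons have $\Phi=K+1$, so $y\geq2$.

(a) Let $v$ have degree~$j$ in $\cH|_Y$. Deleting~$v$ removes $K-j$ or more of the pairs counted by~$\beta$ and creates at most $j(d-1)$ new ones. It increases $\rho$ by at most $j(d-1)$, since we can make the neighbours of~$v$ roots. By minimality,
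\[
 K\sqrt y-K/2\leq K\sqrt{y-1}<\Phi(Y\setminus\{v\})\leq K\sqrt y-K+2jd.
\]

(b) Let $(Y_1,Y_2)$ be a separation of order~$s$ with sides of sizes $y_1\leq y_2$. If $Y_2=Y$ then $y_1=s$. Otherwise both sides are nonempty proper subsets of~$Y$. Every hyperedge of $\cH|_Y$ lies in one side, so $\beta(Y_1)+\beta(Y_2)\leq\beta(Y)+Ks$. Making the vertices of $Y_1\cap Y_2$ roots on both sides gives $\rho(Y_1)+\rho(Y_2)\leq\rho(Y)+2s$. By minimality and concavity,
\[
 (K+2)s>K\bigl(\sqrt{y_1}+\sqrt{y_2}-\sqrt{y_1+y_2}\bigr)\geq K(2-\sqrt2)\sqrt{y_1}.
\]
For $K\geq12$ this implies $y_1\leq4s^2$.

(c) Run a breadth-first search from a smallest set of roots. When processing~$v$, go through the hyperedges $e\in O(v)$ contained in~$Y$, make every unvisited $w\in e$ a child of~$v$, and set $e_w:=e$. Only the bound on~$y$ needs a proof, and only if there are several roots. Let $Z_0$ be the set of vertices reachable from a given root and from no other. It is contained in the tree of that root. No arc enters~$Z_0$ from outside. So deleting~$Z_0$ does not increase~$\beta$, and it decreases~$\rho$. Hence $K\sqrt{y-|Z_0|}<K\sqrt y-1$, and
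\[
 1/K<\sqrt y-\sqrt{y-|Z_0|}\leq|Z_0|/\sqrt y.\qedhere
\]
\end{proof}

Fix $Y$, $G$, and~$F$ as in the lemma. Next we show that a small fraction of the hyperedges retains polynomial connectivity. We apply sparse connectivity certificates, as introduced by Nagamochi and Ibaraki~\cite{NI}, at every scale.

\begin{lem}\label{lem:thin}
There is a set~$S$ of at most $4\sqrt K\,y$ hyperedges of $\cH|_Y$ that contains all the~$e_w$ and has the following properties. Every vertex of~$Y$ lies in at least $\sqrt K$ members of~$S$. In the Gaifman graph~$G'$ of $(Y,S)$, every separation of order~$s$ has a side with at most $(2s)^{16}$ vertices.
\end{lem}
\begin{proof}
A \emph{$t$-certificate} of a graph~$\Gamma$ is a spanning subgraph~$\Gamma'$ such that $\Gamma-X$ and $\Gamma'-X$ have the same components whenever $|X|\leq t$. There is one with at most $2(t+1)|V(\Gamma)|$ edges. To see this, go through the edges and keep an edge if its ends can be separated by at most $t$~other vertices in the graph built so far. The result has no $(t+2)$-connected subgraph, since the last edge of such a subgraph would have been rejected. By Mader's theorem \cite[Theorem~1.4.3]{Die} its average degree is less than $4(t+1)$.

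Call $t$ a \emph{scale} if it is a power of two, $t>\sqrt K$, and all trees of~$F$ have at least $t^2$ vertices. For each scale we partition~$F$ into subtrees, called \emph{clusters,} with between $t^2$ and $(Kd+1)t^2\leq t^6$ vertices. To do so, repeatedly cut off a lowest subtree with at least $t^2$ vertices, and merge what is left at the root with an adjacent cluster. Let $G_t$ be the result of contracting all clusters in~$G$.

Take a $\lfloor\sqrt K\rfloor$-certificate of~$G$ and a $t$-certificate of each~$G_t$. For every edge of these certificates put one hyperedge witnessing it into~$S$. Add the~$e_w$, and add $\lceil\sqrt K\rceil$ hyperedges at every vertex. Then
\[
 |S|\leq2(\sqrt K+1)y+\sum_t 4y/t+y+(\sqrt K+1)y\leq4\sqrt K\,y.
\]

Let $(U,U')$ be a separation of~$G'$ of order~$s$. If $s\leq\sqrt K$, it is a separation of~$G$, and Lemma~\ref{lem:piece}(b) applies. Otherwise let $t$ be the power of two with $s\leq t<2s$. If $t$ is not a scale, then $y\leq(Kt^2)^2\leq t^8$. If it is, let $X$ be the union of the clusters meeting $U\cap U'$. Then $|X|\leq t^7$. Every other cluster is connected in~$G'$ and so lies in $U\setminus U'$ or in $U'\setminus U$. No edge of the certificate joins clusters of these two kinds, and therefore no edge of~$G_t$ does. So $(U\cup X,U'\cup X)$ is a separation of~$G$. One of its sides has at most $4t^{14}\leq(2s)^{16}$ vertices.
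\end{proof}

Let $I$ be the incidence graph of $(Y,S)$. We will store numbers as cardinalities of sets of hyperedges and compare them by disjoint paths in~$I$. The sets suitable for this purpose are modelled on the matroid of a tangle~\cite{RS}.

\begin{defi}
A set $C\subseteq V(I)$ is \emph{large} if $|C\cap Y|>y/2$. A set $J\subseteq S$ is \emph{free} if $|N(C)|\geq|J|$ for every large set~$C$ disjoint from~$J$. A number~$j$ is \emph{small} if $(2dj)^{16}<y/4$.
\end{defi}

\begin{lem}\label{lem:free}\leavevmode
\begin{enuma}
\item Subsets of free sets are free.
\item Two free sets of the same small size are linked in~$I$.
\item For nonempty $Z\subseteq Y$, the number $j_Z:=\lceil(K|Z|)^{1/100}\rceil$ is small, and there is a free set~$J_Z$ of $j_Z$~hyperedges each of which meets~$Z$.
\end{enuma}
\end{lem}
\begin{proof}
Suppose that $V(I)$ is partitioned into $C,X,C'$ with no edge between $C$ and~$C'$, and that $|X|\leq j$ for a small number~$j$. Let $X^*$ consist of $X\cap Y$ and the vertices of the hyperedges in~$X$. Then
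\begin{equation}\label{eq:sep}
 \bigl((C\cap Y)\cup X^*,\ (C'\cap Y)\cup X^*\bigr)
\end{equation}
is a separation of~$G'$ of order at most $dj$. One of its sides has at most $(2dj)^{16}$ vertices. In particular, $C$ or~$C'$ contains more than three quarters of~$Y$.

(a) Let $J$ be free, $J_0\subseteq J$, and let $C$ be large and disjoint from~$J_0$. Then $C\setminus J$ is large, so $|J|\leq|N(C\setminus J)|\leq|N(C)|+|J\setminus J_0|$.

(b) Suppose that two free sets of small size~$j$ are not linked. Menger's theorem gives a partition as above with $|X|<j$ in which $C$ misses one of the sets and $C'$ misses the other. One of $C,C'$ is large, which contradicts freeness.

(c) Let $T$ be the set of members of~$S$ that meet~$Z$. By linearity,
\[
 y\geq\bigl|\textstyle\bigcup T\bigr|\geq\max\{|Z|,\sqrt K\}\geq(K|Z|)^{1/3}>4(2dj_Z)^{16},
\]
where the last step uses that $K$ is large. So $j_Z$ is small. Let $J$ be a maximal free subset of~$T$, and suppose that $j:=|J|<j_Z$. Consider the family of all large sets~$C$ that are disjoint from~$J$ and satisfy $|N(C)|\leq j$. It contains $V(I)\setminus J$.

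The family is closed under intersections. Indeed, two members $C_1,C_2$ each contain more than three quarters of~$Y$, so their intersection is large. Furthermore,
\[
 |N(C_1\cap C_2)|\leq|N(C_1)|+|N(C_2)|-|N(C_1\cup C_2)|\leq j
\]
since $J$ is free. By maximality of~$J$, every element of $T\setminus J$ is missed by some member. Hence some member~$C$ is disjoint from~$T$. For $X:=N(C)$, the first side of~\eqref{eq:sep} has more than $y/2$ vertices and the second one contains $\bigcup T$. Both have more than $(2dj)^{16}$ vertices, a contradiction.
\end{proof}

\begin{lem}\label{lem:store}
There is a $\GSO$-formula with the following property. Suppose that $Y$ is partitioned into cells and that each cell~$Z$ is assigned a natural number $\lambda(Z)\leq(K|Z|)^2$. From the equivalence relation of the partition and suitable parameters, the formula defines in~$I$ the relation $\lambda(Z)\leq\lambda(Z')$.
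\end{lem}
\begin{proof}
List $\mathbb N^{200}$ by increasing maximal entry, breaking ties lexicographically, and represent the number~$i$ by the tuple in position~$i$. Since $(j_Z+1)^{200}>(K|Z|)^2$, all entries of the tuple for $\lambda(Z)$ are at most~$j_Z$. Represent each entry by a subset of~$J_Z$ of that size, and mark for every hyperedge of this subset one edge of~$I$ joining it to~$Z$. The cells are disjoint, so one set of marked edges per coordinate serves all cells. By Lemma~\ref{lem:free}, one entry is at most another if and only if the first subset is linked to the second. This is expressible in $\GSO$.
\end{proof}

\begin{prop}\label{prop:add}
There is a $\GSO$-formula~$\vartheta$ with the following property. Let $\eta>0$ and let $K$ be large in terms of $d$ and~$\eta$. Then $\cH$ has nonempty sets $S$ and~$A$ of hyperedges such that, for $Y:=\bigcup S$ and $B:=\bigcup A$,
\begin{enuma}
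\item $B\subseteq Y$ and $|Y|\leq|S|\leq\eta|A|$,
\item every vertex of~$Y$ lies in at least two members of~$S$,
\item with suitable parameters, $\vartheta$ defines a numbering of~$B$ in the incidence graph of $(Y,S)$.
\end{enuma}
\end{prop}
\begin{proof}
Take $Y$ and~$S$ as above. Then (b) holds and $|S|\geq\sqrt K\,y/d\geq y$.

The parent relation of~$F$ is definable from two sets of edges of~$I$, which join each~$e_w$ to~$w$ and to the parent of~$w$, respectively. We apply Lemma~\ref{lem:store} with singleton cells to give different values to siblings, and again with the trees as cells to give different values to the trees. This is possible because $Kd\leq K^2$ and $y\leq(K|Z|)^2$. Lexicographic comparison now defines a linear order on~$Y$. With one more parameter we can define any cyclic rotation of it.

Let $\nu(i)$ be the exponent of~$2$ in~$i$. Cut a rotation of the order into consecutive intervals $Z_1,\dots,Z_m$, as many as fit, where
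\[
 |Z_i|=\begin{cases}1&\text{if }\nu(i)\leq K,\\ \nu(i)&\text{otherwise.}\end{cases}
\]
Call the first vertex of~$Z_i$ the $i$-th \emph{leader.} The number of other vertices, including any left over at the end, is at most $(y+1)\sum_{j>K}j2^{-j}\leq y/(2d)$. For a random rotation, a given hyperedge therefore consists of leaders with probability at least $1/2$. Fix a rotation for which at least half of the hyperedges of $\cH|_Y$ do so, and let $A$ be the set of these. Then $|A|\geq Ky/(8d^2)$, which gives~(a).

A third application of Lemma~\ref{lem:store}, with $\lambda(Z_i):=\nu(i)$, defines the relation $\nu(i)\leq\nu(j)$ on the leaders. Now the binary digit of~$i$ in position $\nu(j)$ is~$1$ if and only if there is a largest $i'\leq i$ with $\nu(i')\geq\nu(j)$, and this~$i'$ satisfies $\nu(i')=\nu(j)$. Thus the binary expansions of $1,\dots,m$ are definable, and so is addition, by the usual first-order description of carries. By Lemma~\ref{lem:log} we obtain a numbering of the subset~$B$ of the leaders.
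\end{proof}

\section{$\GSO$ versus $\MSO$ over hereditary classes}\label{sec:main}

We now encode words of length~$\ell$ by graphs with $o(\ell)$ vertices. One difficulty remains. The graphs are unlabelled and $\vartheta$ may define many numberings, which could lead to different readings of the same graph. A random set of marked hyperedges will single out a numbering up to small errors, and a code will correct these errors. The following theorem uses no hypothesis.

\begin{thm}\label{thm:encode}
There is a constant~$c$ such that, for every language $L\subseteq\{0,1\}^*$ in $\LinH$, there is a $\GSO$-sentence~$\varphi_L$ with the following property. Let $\cC$ be hereditary, biclique-free, and not sparse, and let $d\geq2$. Then there are a number $\ell\geq d$ and graphs $G_x\in\cC$, for $x\in\{0,1\}^\ell$, such that
\begin{enuma}
\item $G_x\models\varphi_L$ if and only if $x\in L$,
\item all the graphs~$G_x$ have the same set of at most $c\ell/d$ vertices,
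\item every entry of the adjacency matrix of~$G_x$ is computed from~$x$ by a circuit of depth at most~$c$ and size at most $2^{c\ell/d}$.
\end{enuma}
\end{thm}
\begin{proof}
Let $\eta$ be sufficiently small in terms of~$d$. By Lemma~\ref{lem:hyper} there is a hypergraph~$\cH$ with $I_{4096}(\cH)\in\cC$ to which Proposition~\ref{prop:add} applies. Let $S,A,Y,B$ be the resulting sets, and put $s:=|S|$ and $b:=|B|\leq s$. Choose a set $R_0\subseteq A$ of exactly $b$~hyperedges that covers~$B$, and set
\[
 A':=A\setminus(S\cup R_0),\qquad a:=|A'|,\qquad
 n:=4\Bigl\lfloor\frac{a}{1600\cdot4^d}\Bigr\rfloor,\qquad \ell:=\frac{dn}4.
\]
We have $a\geq s/(2\eta)$. As $\eta$ is small, $n\geq a/(800\cdot4^d)\geq\max\{s,d\}$. By linearity, $a<b^2$.

\step{(1) Choosing a numbering.}
Let $\Omega$ be the set of numberings of~$B$ that $\vartheta$ defines, with some parameters, in the incidence graph of $(Y,S)$. Counting parameters gives $1\leq|\Omega|\leq2^{c_0ds}$ for an absolute constant~$c_0$. For $\pi\in\Omega$ and $e\in A$, let $\pi(e):=bi+j$, where $i<j$ are the two least numbers of vertices of~$e$. By linearity, this map is injective on~$A$.

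We claim that there is a set $R=R_0\cup R_1$ with $R_1\subseteq A'$ and $|R_1|\leq2n$ such that, for all $\pi,\pi'\in\Omega$,
\begin{equation}\label{eq:rigid}
 \pi(R)=\pi'(R)\quad\text{implies}\quad \pi(e)=\pi'(e)\text{ for all but at most $n/100$ hyperedges }e\in A'.
\end{equation}
Put each member of~$A'$ into~$R_1$ independently with probability $n/a\leq1/2$. Suppose that $\pi(e)\neq\pi'(e)$ for more than $n/100$ hyperedges $e\in A'$. For each of them let $e^*\neq e$ be the member of~$A$ with $\pi'(e^*)=\pi(e)$, if there is one. Each of the sets $\{e,e^*\}$, read as $\{e\}$ if there is no~$e^*$, meets at most two others. So $n/300$ or more of them are pairwise disjoint. If $\pi(R)=\pi'(R)$, then $e\in R$ holds exactly when $e^*$ exists and belongs to~$R$. For disjoint sets these conditions are independent, and each has probability at most $1-n/a$. Hence \eqref{eq:rigid} fails with probability at most
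\[
 2^{2c_0ds}\exp\bigl(-n^2/(300a)\bigr).
\]
This is less than $1/2$ for small~$\eta$, because $n^2/a\geq s/(2\eta\,(800\cdot4^d)^2)$. By Markov's inequality, $|R_1|\leq2n$ with probability at least $1/2$. The claim follows.

Call $\pi\in\Omega$ \emph{canonical} if the set $\pi(R)$ is lexicographically least. Fix a canonical numbering~$\pi_0$.

\step{(2) Letters.}
Let $p<2b^2$ be the least prime above~$b^2$. For $\alpha,\gamma<p$, consider the hash function of Carter and Wegman~\cite{CW}
\[
 h(z):=\bigl((\alpha z+\gamma)\bmod p\bigr)\bmod n2^d.
\]
We read its values as pairs $(i,u)$ of a \emph{position} $i<n$ and a \emph{letter} $u\in\{0,1\}^d$. Choose $\alpha,\gamma$ at random and fix $(i,u)$. The events $h(\pi_0(e))=(i,u)$, for $e\in A'\setminus R$, are pairwise independent, and each has probability at least $1/(2n2^d)$. The expected number that occur is at least $(a-2n)/(2n2^d)\geq100\cdot2^d$. By Chebyshev's inequality, none occurs with probability at most $1/(100\cdot2^d)$. So we can fix $\alpha,\gamma$ such that at least $0.99n$ positions~$i$ are \emph{good,} meaning that for every letter~$u$ there is a hyperedge $e(i,u)\in A'\setminus R$ with $h(\pi_0(e(i,u)))=(i,u)$.

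\step{(3) The code.}
If $T$ is a random $n\times\frac n4$ Toeplitz matrix over~$\mathbb F_2$ and $z\neq0$, then $Tz$ is uniformly distributed. By Hoeffding's inequality it has weight at most $n/10$ with probability at most $e^{-0.32n}<2^{-n/4}$. So there is a Toeplitz matrix that maps all nonzero vectors to vectors of weight greater than $n/10$. Let $T$ be the lexicographically first one. Given $x\in\{0,1\}^\ell$, split it into $d$~blocks of length $n/4$ and apply~$T$ to each. Let the letter $w_i(x)$ consist of the $i$-th bits of the $d$~results. If $x\neq x'$, then $w_i(x)\neq w_i(x')$ for more than $n/10$ positions~$i$.

\step{(4) The graphs.}
Let $D_x:=\{e(i,w_i(x)): i\text{ good}\}$. We put twelve marks on the hyperedges in $S\cup R\cup D_x$. Three of them indicate membership in $S$, $R$, and~$D_x$. Each of the numbers $n,\alpha,\gamma$ can be written with three digits in base~$b$. For each of these nine digits we use a further mark, which we put on that many members of~$R_0$.

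The graph~$G_x$ is the incidence graph of $(Y,S\cup R\cup D_x)$, where every hyperedge is given between $1$ and $4096$ leaves according to its set of marks. It is an induced subgraph of $I_{4096}(\cH)$, so it belongs to~$\cC$. It has $O(n)$ vertices, with an absolute constant. If we name the vertex $e(i,w_i(x))$ and its leaves after~$i$, we obtain~(b). Every entry of the adjacency matrix is then a function of a single letter $w_i(x)$, that is, of $d\leq n$ parities of at most $n/4$ bits each. Disjunctive normal forms give~(c).

\step{(5) The sentence.}
The leaves are the only vertices of degree~$1$ in~$G_x$. So the hypergraph, its marks, and the set $B=\bigcup R$ are first-order definable. By quantifying over the parameters of~$\vartheta$ we can quantify over~$\Omega$. By Lemma~\ref{lem:log} we can say that a numbering~$\pi$ is canonical, and we can then define $n$, $d$, and~$h$.

Let $U$ be the set of edges of~$G_x$ between $D_x$ and~$B$. Such an edge is determined by its end in~$B$ and the two least vertices of its hyperedge. So $U$~has a definable injection into~$B^3$, and thus a definable numbering. Moreover,
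\[
 |U|\geq0.99\,dn\geq\max\{\ell,\,5n/4\}.
\]
Quantifiers over subsets of~$U$ therefore let us range over words of length~$\ell$ and over Toeplitz matrices. Matrix-vector products are computable in logarithmic space. Hence $T$ and the letters $w_i(x')$ of a quantified word~$x'$ are definable. By Theorem~\ref{thm:linh}, so is the condition $x'\in L$. Let $\varphi_L$ say:
\begin{quote}
there are a canonical numbering~$\pi$ and a word $x'\in L$ of length $dn/4$ such that, for all but at most $n/100$ hyperedges $e\in D_x$, the value $h(\pi(e))$ has the form $(i,w_i(x'))$.
\end{quote}
This sentence depends only on~$L$. If $x\in L$, then $\pi_0$ and~$x$ are witnesses. Conversely, let $\pi$ and~$x'$ be witnesses. By~\eqref{eq:rigid}, at least $0.97n$ hyperedges $e\in D_x$ satisfy both the stated condition and $\pi(e)=\pi_0(e)$. So $w_i(x')=w_i(x)$ for at least $0.97n$ positions. It follows that $x=x'\in L$.
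\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(LB)}. Let $\cC$ be a hereditary class of graphs of arbitrary cardinality. Then $\GSO$ collapses to $\MSO$ over~$\cC$ if and only if $\cC$ is sparse.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:sparse}. For the other, suppose that $\cC$ is not sparse. Then neither is the class of its finite members, to which we restrict ourselves.

If $\cC$ is not biclique-free, then by Ramsey's theorem it contains all complete graphs or all complete bipartite graphs. For large~$m$, a given $\MSO$-sentence distinguishes neither $K_m$ from $K_{m+1}$ nor $K_{m,m}$ from $K_{m,m+1}$. So it cannot express the existence of a perfect matching.

Otherwise, let $L$ be the language from~(LB), and suppose that $\varphi_L$ is equivalent over~$\cC$ to an $\MSO$-sentence~$\psi$. On a fixed set of $v$~vertices, $\psi$~unfolds into a circuit of constant depth and size $2^{O(v)}$ whose inputs are the entries of the adjacency matrix. Combine this with Theorem~\ref{thm:encode}. We obtain a constant~$c'$ such that, for every $d\geq2$, some set $L\cap\{0,1\}^\ell$ with $\ell\geq d$ has a circuit of depth at most~$c'$ and size at most $2^{c'\ell/d}$. This contradicts~(LB).
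\end{proof}

\begin{rem}
Over biclique-free classes the proof uses nothing about~$\psi$ except its circuits. It therefore also applies to $\MSO$ with counting predicates and to order-invariant $\MSO$.
\end{rem}

\section{Locally sparse graphs}\label{sec:collapse}

In this section we construct a class that is not sparse and over which $\GSO$ collapses to $\MSO$ if $\LOG=\NP$. We write $\exp_j$ for the $j$-fold iterate of $x\mapsto2^x$.

For every large~$d$ we fix a graph~$G_d$ with $n=n_d\geq\exp_d(1)$ vertices such that
\begin{itemize}
\item $G_d$ has maximum degree at most~$d$, girth greater than~$d^4$, and at least $dn/8$ edges, and
\item every set of at most $n/d^3$ vertices induces a $2$-sparse graph.
\end{itemize}
Such graphs exist by a standard argument. In a random graph with edge probability $d/(2n)$, some set of $s$~vertices spans $2s$~edges with probability at most $(d^2s/n)^s$. The sum of these bounds over $1\leq s\leq n/d^3$ tends to~$0$ as $n$~grows. Deleting the vertices of degree above~$d$ and those on short cycles costs only a small fraction of the edges.

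Let $\cD$ be the class of all subgraphs of the graphs~$G_d$. It is not sparse. Fix a $\GSO$-sentence~$\varphi$. We may assume that it consists of $q$~quantifiers over sets $Z_1,\dots,Z_q$ of vertices and edges, followed by a boolean combination of the $2q^2$ \emph{atoms}
\[
 Z_i\not\subseteq Z_j\qquad\text{and}\qquad\text{`some vertex in $Z_i$ is an end of some edge in $Z_j$'}.
\]
Given~$d$, let $k$ be the largest integer with $\exp_{q+5}(k)\leq n$. Finitely many graphs can be treated by listing them, so we assume that $d$ is large in terms of~$q$. In particular $k\geq d^{10}$, while every fixed power of~$k$ is negligible compared with $n/d^9$. All formulae below depend only on~$\varphi$.

\begin{lem}\label{lem:narrow}
Let $Q$ be a subgraph of~$G_d$.
\begin{enuma}
\item If $Q$ has tree width at most $n/d^8$, then it is $3$-sparse.
\item If $U$ is linked to~$U'$ in~$Q$ and $|U|\leq k^3$, then this is witnessed inside a $3$-sparse induced subgraph of~$Q$.
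\end{enuma}
\end{lem}
\begin{proof}
(a) Deleting at most $d^3$ suitable bags leaves components with at most $n/d^3$ vertices. So a set~$X$ of more than $n/d^3$ vertices spans at most $2|X|+d^4(n/d^8+1)\leq3|X|$ edges.

(b) We may assume that $|U|=|U'|=j$. Take a minimal induced subgraph in which the sets are linked. Its separations $(A,B)$ of order~$j$ with $U\subseteq A$ and $U'\subseteq B$ form a lattice. By minimality and Menger's theorem, every vertex lies in $A\cap B$ for one of them. Take a maximal chain $(A_i,B_i)_i$ in the lattice. A vertex of $A_{i+1}\cap B_i$ must lie in $A_i\cap B_i$ or in $A_{i+1}\cap B_{i+1}$. Otherwise we could take a separation through this vertex, form its join with $(A_i,B_i)$ and then the meet with $(A_{i+1},B_{i+1})$, and refine the chain. So the sets $A_{i+1}\cap B_i$ form a path decomposition of width less than~$2j$, and (a) applies.
\end{proof}

We use the following consequence of \cite[Theorem~2.3]{CDHH}. Every graph has a tree decomposition in which adjacent bags share fewer than $k$~vertices, and in which any two subsets of a bag of the same size at most~$k$ are linked. Call such a decomposition \emph{lean,} and call a bag \emph{big} if it has more than $n/d^9$ vertices. Note the following fact.
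\begin{itemize}
\item[$(*)$] If fewer than $k$~vertices are deleted, then one component contains all but fewer than $k$~vertices of a given big bag.
\end{itemize}
Otherwise we could group the components into a separation of order less than~$k$ with $k$~vertices of the bag on each side.

\begin{lem}\label{lem:split}
Every subgraph~$H$ of~$G_d$ has a set~$X$ of at most $k^2$ vertices such that each component of $H-X$ has a lean decomposition with at most one big bag.
\end{lem}
\begin{proof}
While some component has a lean decomposition with two big bags, delete the intersection of two adjacent bags on the path between them. By~$(*)$ this increases the number of components with at least $n/(2d^9)$ vertices. So there are at most $2d^9\leq k$ rounds.
\end{proof}

\begin{prop}\label{prop:bag}
There is an $\MSO$-formula with the following property. If a connected subgraph~$Q$ of~$G_d$ has a lean decomposition with exactly one big bag~$S$, then the formula defines in~$Q$, with suitable parameters, a numbering of~$S$.
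\end{prop}
\begin{proof}
\emph{(1) Small sets.}
Call a set \emph{readable} if it has at most $k$~vertices and is linked to~$S$. By Lemma~\ref{lem:narrow}(b) and Theorem~\ref{thm:sparse}, $\MSO$ can express that sets of this size are linked. With a $k$-element subset of~$S$ as a parameter, we can therefore define readability. We can also compare the sizes of two readable sets, by linking them to subsets of~$S$ and linking these to each other.

Let $W$ be the largest set of vertices that induces a graph of minimum degree at least~$12$. It may be empty. We claim that every $Z\subseteq W$ with $|Z|\leq k$ has a readable subset of size at least $|Z|/2$. Let $X$ be a smallest set separating $Z$ from~$S$, and let $Z'$ be the set of vertices of~$W$ in components of $Q-X$ that miss~$S$. Since $Q-S$ has tree width less than $n/d^9$, the set $Z'\cup X$ induces a $3$-sparse graph. Hence $6|Z'|\leq3(|Z'|+|X|)$. It follows that $|Z|\leq|Z'|+|X|\leq2|X|$, and Menger's theorem proves the claim.

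\step{(2) Ordering~$W$.}
In this step we work in the subgraph induced by~$W$. It has fewer than $d^3$ components, since none of them is $2$-sparse. Let $r:=2d^3$. In each component we grow a tree out of \emph{segments} with $r$~vertices. The first segment is any such path, rooted at one end. While some vertex has distance exactly~$r$ from the tree, we add a shortest path from it to the tree as a new segment. Let $T$ be the resulting forest.

The far ends of the segments have pairwise distance at least~$r$. The balls of radius $r/2-1$ around them are disjoint and, by the girth condition, each has at least $11^{r/2-1}$ vertices. So $|T|\leq rn/11^{r/2-1}\leq n/d^3$. Hence $T$ induces a $2$-sparse graph, and we may use its edges and its division into segments as parameters. By~(1), each segment can store a number up to~$d^3$ as the size of a marked readable subset. We store different numbers in the first segments of different trees, and in segments attached to the same vertex. This orders the roots and the children of every vertex, and thus all of~$T$.

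Call a path \emph{short} if it contains no readable set of size~$3r$. This is definable from a parameter. Paths with fewer than $3r$ vertices are short, and short paths have fewer than $6r$ vertices. Call~$v$ a \emph{centre} of a triple of vertices of~$T$ if it is joined to them by three short paths that meet only in~$v$. A triple has at most one centre, since by the girth condition six short paths contain no cycle. Conversely, every $v\in W$ is a centre. Indeed, the ball of radius~$2r$ around~$v$ is a tree. Each of its branches at~$v$ contains a vertex at distance~$r$ from~$v$. This vertex has distance less than~$r$ from~$T$, so the branch meets~$T$. We order~$W$ by comparing the least triples of which its elements are centres.

\step{(3) Ordering~$S$.}
We build a depth-first forest and compare siblings by their neighbourhoods, an idea used by Blumensath and Courcelle~\cite{BC}. Ties are broken by tags. Let $W_0$ be~$W$, or a single vertex if $W$ is empty.

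Initially, the components of $Q-W_0$ that meet~$S$ are \emph{pending} and have no parent. A pending set~$C$ may have a parent~$u$ and a \emph{tag} $x\in N(C)$. To process~$C$ we choose a path~$P$ in~$C$ from a neighbour of~$u$ to a neighbour of~$x$, dropping either requirement if $u$ or~$x$ is absent. We attach~$P$ below~$u$, or start a new tree with it, and we mark the edge from its last vertex to~$x$. The components of $C-P$ that meet~$S$ become pending. The parent of each is the last vertex of~$P$ adjacent to it. In the end the forest covers $S\setminus W_0$. By induction, $N(C)$ is always contained in the set $W_u$ consisting of $W_0$, the parent~$u$, and the ancestors of~$u$.

We choose tags such that pending sets with the same parent, or none, and the same neighbourhood~$X$ get different tags, except that one of them may get none. This is possible because there are at most $|X|+1$ such sets. To see this, note that they are components of $Q-X$, and that there are at most~$d$ of them. If there were $|X|+2$, then $|X|+1\leq k$ of them would differ from the component given by~$(*)$. Choosing a vertex of~$S$ in each, we would obtain a set that is not linked to the part of~$S$ in that component.

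The edges of~$Q$ not contained in~$W$ form an $11$-sparse graph, since the vertices outside~$W$ can be deleted one by one, each with degree at most~$11$. So we may use the forest, its roots, the first vertices of the paths~$P$, and the marked edges as parameters. From the first vertex of~$P$ we recover~$C$ as its component in $Q-W_u$. We recover the tag from the marked edge joining the last vertex of~$P$ to~$W_u$. The set~$W_u$ has a definable linear order. So we can order siblings, and likewise roots, by neighbourhood and tag, putting first the child that continues the path of its parent. This orders the forest, and hence~$S$.

\step{(4) Addition.}
By~(1) we can compare the lengths of intervals of~$S$ up to length~$k$. We extend this range with the counters of Stockmeyer~\cite{Sto}. Suppose that we can compare lengths up to~$m$, and take an interval of length~$m$ as a parameter. Cut two given intervals into blocks of length~$m$ and a shorter remainder. Guess sets that write $0,1,2,\dots$ in binary on consecutive blocks. This can be verified, because corresponding positions in two blocks can be recognised. Comparing the last numbers and the remainders, we can compare lengths up to~$2^m$. After $q+6$ rounds all lengths are covered. Addition is definable from equality of lengths.
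\end{proof}

It remains to hand the dense parts of a graph over to a computation. For this we use the composition method (see~\cite{She}), with types coded by numbers.

\begin{defi}
Let $P$ be a graph with a linearly ordered set~$\partial$ of \emph{boundary} vertices. Let $\tp(Z_1,\dots,Z_q)$ be the set of true atoms and, for $i<q$, let
\[
 \tp(Z_1,\dots,Z_i):=\bigl\{\bigl(Z\cap\partial,\ \tp(Z_1,\dots,Z_i,Z)\bigr): Z\subseteq V(P)\cup E(P)\bigr\}.
\]
The \emph{type} of~$P$ is the value for $i=0$.
\end{defi}

We code a set of atoms by a number below $m_q:=2^{2q^2}$, a subset of~$\partial$ by a number $u<2^{|\partial|}$, and a set of pairs $(u,t)$ by the sum of the numbers $2^{u+2^{|\partial|}t}$. Thus the codes at level~$i$ are less than $m_i:=2^{2^{|\partial|}m_{i+1}}$. For $|\partial|\leq k^3$ all codes are less than $\exp_{q+2}(k)\leq\log_2n$.

Suppose that $P$ is the union of edge-disjoint subgraphs $P_0,\dots,P_r$ and that $\partial\subseteq V(P_0)$. Suppose also that each~$P_j$ with $j\geq1$ has a boundary $\partial_j\subseteq V(P_0)$ and meets the other subgraphs only in~$\partial_j$. A \emph{position} consists of sets $Z_1,\dots,Z_i$ in~$P_0$ and codes $t_1,\dots,t_r$ of level~$i$. The initial position consists of the types of $P_1,\dots,P_r$. A \emph{move} adds a set~$Z$ in~$P_0$ and replaces each~$t_j$ by some~$t_j'$ with $(Z\cap\partial_j,t_j')\in t_j$. After $q$~moves we call an atom true if it holds in~$P_0$ or belongs to some~$t_j$.

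\begin{lem}\label{lem:comp}
The truth value of~$\varphi$ in~$P$ and the type of~$P$ do not change if every choice of a set in~$P$ is replaced by the choice of a move.
\end{lem}
\begin{proof}
Map a tuple of sets in~$P$ to the position formed by its restriction to~$P_0$ and the values of $\tp$ on its restrictions to the~$P_j$. Sets that agree on the boundaries can be glued. So the extensions of a tuple by one set are mapped onto the positions reachable in one move. An atom holds in~$P$ if and only if it holds in one of $P_0,\dots,P_r$. The claim follows by downward induction on~$i$.
\end{proof}

\begin{thm}\label{thm:collapse}
If $\LOG=\NP$, then $\GSO$ collapses to $\MSO$ over~$\cD$.
\end{thm}
\begin{proof}
Let $H$ be a subgraph of~$G_d$, and let $X$ be the set from Lemma~\ref{lem:split}. Consider a component~$Q$ of $H-X$ whose decomposition has a big bag~$S$. Let $\partial$ be a smallest set that separates, in~$Q$, the neighbours of~$X$ from~$S$. The \emph{region} of~$Q$ is the subgraph~$P$ induced by~$\partial$ and the components of $Q-\partial$ that meet~$S$. Every edge of~$H$ leaving~$P$ starts in~$\partial$. The sets~$\partial$ of all regions together have at most $dk^2$ vertices. By Menger's theorem $\partial$ is linked to~$S$, and by Lemma~\ref{lem:narrow}(b) such a linkage can be given by parameters. So Proposition~\ref{prop:bag} and Lemma~\ref{lem:log} yield a definable numbering of $S^+:=S\cup\partial$. Different regions lie in different components of $H-X$, so one tuple of parameters serves them all.

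For each component~$C$ of $P-S^+$, consider the subgraph formed by the edges meeting~$C$, with boundary $N(C)$. Consider also each edge inside~$S^+$, with its ends as boundary. Unite those of these subgraphs that have the same boundary, and call the results the \emph{pieces} of~$P$. The boundary of a piece is nonempty and has at most $k+|\partial|\leq k^3$ vertices. Finally, let $H_0$ be obtained from~$H$ by deleting, for every region, its edges and its vertices outside~$\partial$. Removing $X$ and all big bags from~$H$ leaves a graph of tree width less than $n/d^9$. By Lemma~\ref{lem:narrow}(a), the graph~$H_0$ and every single piece are therefore $3$-sparse.

We evaluate~$\varphi$ in three stages. All codes are represented by vertices of the relevant set~$S^+$.

\step{(1) Pieces.}
By downward induction on~$i$, the relation $t=\tp(Z_1,\dots,Z_i)$ in a piece is definable from the numbering with quantifiers over the vertex and edge sets of that piece. By Theorem~\ref{thm:sparse}, the type of a piece is $\MSO$-definable.

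\step{(2) Regions.}
A vertex $v\in S^+$ lies in at most $d$~pieces. So it shares a piece with at most $k^4$ vertices of~$S^+$. We describe a piece by a triple $(v,u,t)$ of elements of~$S^+$. Here $v$~is its least boundary vertex, $u<2^{k^4}$ codes its boundary as a subset of the vertices of~$S^+$ sharing a piece with~$v$, and $t$~is its type. Equip $S^+$ with its numbering, the set~$\partial$, the relation of sharing a piece, and the set of these triples. The resulting structure is $\MSO$-definable.

Apply Lemma~\ref{lem:comp} to the pieces of~$P$, with the edgeless graph on~$S^+$ as~$P_0$. Positions are relations of fixed arity on~$S^+$. So the type of~$P$ is defined in this structure by a fixed second-order formula, and it is a query in the polynomial hierarchy. If $\LOG=\NP$, that hierarchy equals $\LOG$. By Lemma~\ref{lem:log} the type of~$P$ is then $\MSO$-definable.

\step{(3) The whole graph.}
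Apply Lemma~\ref{lem:comp} to the regions of~$H$, with $H_0$ as~$P_0$. A move consists of a set of vertices and edges of the $3$-sparse graph~$H_0$ together with one vertex from each set~$S^+$. Hence $\MSO$ can quantify over moves. We obtain an $\MSO$-formula with parameters that states $H\models\varphi$.

\medskip
It remains to remove the parameters. The three stages are correct for any parameters that satisfy the following conditions: edges leave a region only from~$\partial$; each set~$S^+$ is numbered; $H_0$ and all pieces are $3$-sparse; all pieces have nonempty boundaries; and the bounds on the codes $u$ and~$t$ that result from the sizes of the relevant sets are at most $|S^+|$. By Theorem~\ref{thm:sparse} and Lemma~\ref{lem:log} these conditions are expressible in $\MSO$. We have seen that such parameters exist. So we can quantify them existentially.
\end{proof}

\begin{cor}
The statement that the sparse classes are the only hereditary classes of graphs over which $\GSO$ collapses to $\MSO$ follows from \textup{(LB)} and implies $\LOG\neq\NP$. The same is true for subgraph-closed classes.\qed
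\end{cor}

\section{Conclusion}

Under a lower bound for constant-depth circuits, the Sparseness Theorem accounts for every collapse of $\GSO$ to $\MSO$ over a hereditary class of graphs. Unlike the corresponding results for first-order logic, this one cannot be proved without separating $\LOG$ from $\NP$. A gap remains between the hypothesis we use and the one we have shown to be necessary.

\begin{prob}
Find a statement of complexity theory that is equivalent to the conclusion of Theorem~\ref{thm:main}. Does the conclusion follow from the non-uniform Exponential Time Hypothesis?
\end{prob}

The proof of Theorem~\ref{thm:collapse} relies on the high girth and the local sparsity of the graphs~$G_d$.

\begin{prob}
Does $\LOG=\NP$ imply that $\GSO$ collapses to $\MSO$ over every biclique-free class of finite graphs?
\end{prob}

Finally, the Sparseness Theorem also holds for hypergraphs of bounded rank, whereas Lemma~\ref{lem:hyper} uses results on graphs.

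\begin{prob}
Does Theorem~\ref{thm:main} extend to hereditary classes of hypergraphs of bounded rank?
\end{prob}

\end{document}
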